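\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\He}{\mathcal{H}}
\newcommand{\Ot}{\mathcal{O}_2}
\newcommand{\Pe}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Ri}{\mathcal{R}}
\newcommand{\vt}{\,\bar{\otimes}\,}

\begin{document}
\title[Factorization of nuclear homomorphisms]{The Toeplitz boundary map \\
and the factorization of nuclear homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the question of whether a nuclear $*$-homomorphism must factor
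through a nuclear $C^*$-algebra, and show that this fails for every exact
domain which is not already nuclear. Similarly, every non-injective von
Neumann algebra has a weakly nuclear inclusion with no injective algebra in
between. The maps we construct are not even compositions of two nuclear
$*$-homomorphisms. For the reduced $C^*$-algebra of a free group the target
may be chosen simple, exact and $\Ot$-stable, or with the weak expectation
property. Thus the injective envelope in Ozawa's nuclear embedding
conjecture cannot be replaced by an arbitrary algebra with that property.
The main tool is a rigidity theorem for the Toeplitz map, viewed as an
equivariant map for a Fuchsian group.
\end{abstract}

\maketitle

\section{Introduction.}

In operator algebras, an approximation property stated in terms of
completely positive maps can often be traded for a statement about algebras
and homomorphisms. Exactness is a good example. By work of Kirchberg and
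Wassermann, a $C^*$-algebra $A$ is exact if and only if some embedding of $A$
is a {\em nuclear map}, that is, a pointwise limit of completely positive
contractions which pass through matrix algebras (see \cite{BO}). By
\cite{KP}, a separable $A$ is exact if and only if it embeds in a {\em nuclear
algebra}. Every $*$-homomorphism which passes through a nuclear algebra is a
nuclear map. So one asks whether the two descriptions agree map by map:

\begin{itemize}
\item[(Q)] {\em Does every nuclear $*$-homomorphism $A \to D$ factor as
$A \to B \to D$, where $B$ is a nuclear $C^*$-algebra and both arrows are
$*$-homomorphisms?}
\end{itemize}

Quotients of nuclear algebras are nuclear, so for a nuclear inclusion
$A \subset D$ this asks for a nuclear $C^*$-algebra lying between $A$ and $D$.
The von Neumann algebra version asks whether a weakly nuclear inclusion
$N \subset M$ always has an injective von Neumann algebra in between.

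The case of (Q) which has received most attention is the inclusion of a
separable exact $A$ in its injective envelope $I(A)$, in the sense of Hamana
\cite{Ham}. Ozawa conjectured that the answer is then positive, and proved
this for the reduced $C^*$-algebras of free groups \cite{Oz}. Kalantar and
Kennedy proved it for the reduced $C^*$-algebras of all exact groups
\cite{KK}, and further cases are studied in \cite{Perm}. There is other
positive evidence. By Kirchberg's uniqueness theorem (see \cite{Ga}), a
nuclear unital embedding of a separable exact algebra in a simple unital
$\Ot$-stable algebra is approximately unitarily equivalent to one which
factors through $\Ot$. Also, if $N \subset M$ is weakly nuclear and $M$ has a
faithful normal tracial state, then $N$ itself is injective. We do not know
where (Q) was first asked in full generality, and we have not found an answer
to it in the literature.

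Our main results are in Part B, and they say that (Q) fails whenever it
possibly can. We prove in \S 5 that {\em an exact $C^*$-algebra $A$ is nuclear
if and only if every nuclear $*$-homomorphism defined on $A$ factors through a
nuclear $C^*$-algebra}. Likewise, {\em a von Neumann algebra $N$ is injective
if and only if every weakly nuclear inclusion of $N$ has an intermediate
injective algebra}. In both cases the offending map is not even the
composition of two (weakly) nuclear $*$-homomorphisms. Section 4 contains the
analysis which is needed to reach algebras of type III.

Part A treats free groups, where everything can be written down explicitly.
Section 2 contains the basic rigidity phenomenon, and is also used in Part B.
In \S 3 we obtain a nuclear endomorphism of $\Ot \otimes C^*_r(F_n)$ which does
not factor. We also obtain an embedding of $C^*_r(F_n)$ in a separable
$C^*$-algebra with the weak expectation property (WEP), with no nuclear algebra
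in between. So a proof of Ozawa's conjecture has to use more about $I(A)$ than
its WEP. We do not decide that conjecture itself. A lemma about $\Ot$, which
is needed only in \S 3, is proved in the Appendix.

The mechanism is easiest to describe in the language of noncommutative Shilov
boundaries. A lattice $\Gamma$ in $SU(1,1)$ acts amenably on the circle, and
it acts unitarily on the Hardy space. The Toeplitz map $f \mapsto T_f$ is
equivariant, and this makes certain representations of $\Gamma$ nuclear.
However the Toeplitz operators do not generate their $C^*$-envelope $C(\T)$.
They generate an extension of it, whose Shilov ideal is the algebra of compact
operators. We show that no other equivariant map is available, even after
tensoring with a suitable second representation $\sigma$. Hence an algebra
which witnesses nuclearity must contain the unilateral shift in its weak*
closure, and with it the Shilov ideal. From this ideal one recovers $\sigma$,
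and we arrange that $\sigma$ generates a non-injective algebra.

Uniqueness of equivariant maps from a boundary was used by Ozawa \cite{Oz} and
by Kalantar and Kennedy \cite{KK}, and Hartman and Kalantar \cite{HK} use it
to locate intermediate injective algebras. See also \cite{BC,Su} for related
maximality and minimality theorems. What matters for us is that the unique map
is {\em not} multiplicative. For representations of free groups Kuhn and
Steger called this behaviour `oddity' \cite{KS}, and Hebisch, Kuhn and Steger
proved a general criterion for it \cite{HKS}. Theorems \ref{rig1} and
\ref{rig2} may be viewed as oddity theorems for the Hardy space, with operator
coefficients.

\vspace{3 mm}

The following form of a well known trick (see \cite{BO}, \S 3.6 and \S 3.8) is
used several times, so we recall the argument. A map into a von Neumann algebra
is {\em weakly nuclear} if it is a point-weak* limit of maps $\psi \circ \phi$,
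where $\phi$ and $\psi$ are completely positive contractions, into and out of a
matrix algebra. We write `u.c.p.' for `unital completely positive'.

\begin{lemma} \label{trick}
Let $Y \subset B(\He)$ be a von Neumann algebra, and let $\beta : B \to Y$ be a
weakly nuclear $*$-homomorphism from a $C^*$-algebra, which is nondegenerate on
$\He$. Then there is a u.c.p.\ map $\Psi : B(\He) \to \beta(B)'$ which is the
identity on $Y'$.
\end{lemma}

\begin{proof}
If $\psi : M_k \to Y$ is a completely positive contraction, then so is the map
$x \otimes y \mapsto \psi(x) y$ on $M_k \otimes Y'$. Passing to the limit, we
see that $b \otimes y \mapsto \beta(b) y$ is contractive on
$B \otimes_{\min} Y'$. This nondegenerate representation extends to
$B^1 \otimes_{\min} Y'$, where $B^1$ is the unitization, and the extension
takes $1 \otimes y$ to $y$. By Arveson's theorem it extends further to a
u.c.p.\ map $\Phi$ on $B^1 \otimes_{\min} B(\He)$. Put
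$\Psi(x) = \Phi(1 \otimes x)$. Since $B \otimes 1$ lies in the multiplicative
domain of $\Phi$, each $\Psi(x)$ commutes with $\beta(B)$.
\end{proof}

\underline{\hspace{40 mm}}

Here are our conventions. The symbol $\otimes$ between $C^*$-algebras is the
minimal tensor product, and $\vt$ is the von Neumann algebra tensor product.
A conditional expectation is not assumed to be normal. We will freely use the
following facts, which may be found in \cite{BO,CE,Con}.

\begin{itemize}
\item[(a)] A $C^*$-algebra $A$ is nuclear if and only if $A^{**}$ is injective.
A von Neumann algebra is injective if and only if its identity map is weakly
nuclear.
\item[(b)] Injectivity passes to commutants, to direct products, to ranges of
conditional expectations, and to the von Neumann algebra generated by an
increasing net of injective subalgebras.
\item[(c)] Every $*$-homomorphism from an exact $C^*$-algebra into an injective
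von Neumann algebra is nuclear.
\item[(d)] A discrete subgroup $\Gamma$ of $SU(1,1)$ acts amenably on the
circle $\T$. Hence the full and reduced crossed products of $C(\T)$ by $\Gamma$
coincide. This algebra, which we write as $\A_\Gamma$, is nuclear and contains
$C^*_r(\Gamma)$.
\end{itemize}

\vspace{7 mm}

\begin{center}
{\large {\sc Part A.}}
\end{center}

\section{The Toeplitz boundary map.}

In this section $G = SU(1,1)$, and $\Gamma$ is a lattice in $G$. We write $z$
for the coordinate function on $\T$. For
$$ g = \left[ \begin{array}{cc} a & b \\ \bar b & \bar a \end{array} \right]
\in G, \qquad |a|^2 - |b|^2 = 1, $$
and for $f \in C(\T)$ and $\xi \in L^2(\T)$, we set
$$ g \cdot f = f\Big( \frac{\bar a z - b}{a - \bar b z} \Big), \qquad
\hat\pi(g) \xi = \frac{1}{a - \bar b z} \;
\xi\Big( \frac{\bar a z - b}{a - \bar b z} \Big) . $$
Then $\hat\pi$ is a unitary representation of $G$, and the multiplication
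operators satisfy $\hat\pi(g) M_f \hat\pi(g)^* = M_{g \cdot f}$. The Hardy
space $H = H^2(\T)$, with orthonormal basis $e_n = z^n$ ($n \geq 0$), reduces
$\hat\pi$. Let $\pi$ be the restriction of $\hat\pi$ to $H$, and let $T_f$ be
the compression of $M_f$ to $H$. Then
$$ \pi(g) T_f \pi(g)^* = T_{g \cdot f} . $$
The shift $S = T_z$ generates $B(H)$ as a von Neumann algebra.

\begin{definition} \label{bmap}
Let $\Q \subset B(K)$ be a von Neumann algebra, let $\sigma$ be a unitary
representation of $\Gamma$ in $\Q$, and put
$U(\gamma) = \pi(\gamma) \otimes \sigma(\gamma)$. A {\em boundary map} is a
u.c.p.\ map $\mu : C(\T) \to B(H) \vt \Q$ such that
$$ \mu(\gamma \cdot f) = U(\gamma) \mu(f) U(\gamma)^*
\qquad (\gamma \in \Gamma, \; f \in C(\T)). $$
We say that $\sigma$ is {\em rigid in} $\Q$ if $\mu(z) = S \otimes 1$ for every
boundary map $\mu$.
\end{definition}

Of course $f \mapsto T_f \otimes 1$ is a boundary map. Rigidity will be used
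in the following way.

\begin{lemma} \label{use}
Suppose that $\sigma$ is rigid in $\Q$. If a von Neumann subalgebra $Z$ of
$B(H) \vt \Q$ contains $U(\Gamma)$ and the range of a boundary map, then $Z$
contains $B(H) \vt \sigma(\Gamma)''$.
\end{lemma}

\begin{proof}
The algebra $Z$ contains $S \otimes 1$, and hence $B(H) \otimes 1$. So it also
contains $1 \otimes \sigma(\gamma) = (\pi(\gamma)^* \otimes 1) U(\gamma)$.
\end{proof}

Fix a boundary map $\mu$. We move it by the whole group $G$, setting
$$ \mu_g(f) = (\pi(g) \otimes 1)^* \, \mu(g \cdot f) \, (\pi(g) \otimes 1)
\qquad (g \in G). $$
Let $V_j : K \to H \otimes K$ be the isometry $\eta \mapsto e_j \otimes \eta$,
and define three $\Q$-valued functions on $G$ by
$$ F(g) = V_0^* \mu_g(z) V_0, \qquad L(g) = 1 - V_1^* \mu_g(z) V_0, \qquad
\Delta(g) = L(g) + L(g)^* . $$
These are bounded. They are smooth in norm, because $g \cdot z \in C(\T)$ and
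$\pi(g) e_j \in H$ depend smoothly on $g$. For $\gamma \in \Gamma$ we have
$\mu_{\gamma g}(f) = (1 \otimes \sigma(\gamma)) \mu_g(f)
(1 \otimes \sigma(\gamma))^*$, and so
\begin{equation} \label{equiv}
F(\gamma g) = \sigma(\gamma) F(g) \sigma(\gamma)^* ,
\end{equation}
and similarly for $L$ and $\Delta$.

For $\omega \in \{ 1, i \}$ let $X_\omega$ be the left invariant vector field
given by $X_\omega h(g) = \frac{d}{dt} h(g g_t) |_{t=0}$, where
$$ g_t = \left[ \begin{array}{cc} \cosh t & \omega \sinh t \\
\bar\omega \sinh t & \cosh t \end{array} \right] . $$
Put $X = X_1 - i X_i$. The next lemma says that $F$ behaves like a vector field
whose divergence dominates the square of its length.

\begin{lemma} \label{div}
The functions $X_\omega F$ are bounded, and
$$ X F = -2 L, \qquad F^* F \leq \Delta . $$
If $\Delta$ vanishes identically, then $\mu(z) = S \otimes 1$.
\end{lemma}

\begin{proof}
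At $t = 0$ the derivative of $g_t \cdot z$ is $\bar\omega z^2 - \omega$, and
the derivative of $\pi(g_t) e_0$ is $\bar\omega e_1$. Now
$F(g g_t) = V(t)^* \mu_g(g_t \cdot z) V(t)$, where
$V(t) = (\pi(g_t) \otimes 1) V_0$. Therefore
$$ X_\omega F(g) = - \omega L(g) +
\bar\omega \big( V_0^* \mu_g(z^2) V_0 + V_0^* \mu_g(z) V_1 \big) . $$
This is bounded. The terms with $\bar\omega$ cancel in $X_1 - i X_i$, leaving
$XF = -2L$.

Let $R(g) = \mu_g(z) V_0 - V_1$. Since $\mu_g(z)$ is a contraction we have
$R^* R \leq \Delta$. Also $F = V_0^* R$, so that $F^* F \leq \Delta$.

Suppose that $\Delta = 0$. Then $R = 0$, which means that
$$ \mu(g \cdot z) (\pi(g) e_0 \otimes \eta) = \pi(g) e_1 \otimes \eta
\qquad (g \in G, \; \eta \in K). $$
For $|w| < 1$ put $k_w = (1 - \bar w z)^{-1}$ and $\phi_w = (z - w) k_w$. If
$b / \bar a = w$, then $\pi(g) e_0$ and $g \cdot z$ are nonzero multiples of
$k_w$ and $\phi_w$ respectively, and $\pi(g) e_1$ is their product. Hence
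$\mu(\phi_w) (k_w \otimes \eta) = \phi_w k_w \otimes \eta$.

Let $\mu = W^* \nu(\cdot) W$ be a Stinespring dilation, with $W$ an isometry and
$\nu$ unital, and let $u = \nu(z)$. Since $|\phi_w| = 1$ on $\T$, the vector
$\nu(\phi_w) W(k_w \otimes \eta)$ has the same norm as its image under $W^*$.
So it lies in the range of $W$, and
$$ \nu(\phi_w) W(k_w \otimes \eta) = W(\phi_w k_w \otimes \eta) . $$
Since $\phi_w + w = (1 - |w|^2) z k_w$, the same equation holds with $z k_w$ in
place of $\phi_w$. Multiplying it by $1 - \bar w u$ gives
$$ u W(k_w \otimes \eta) = (1 - \bar w u) W(z k_w^2 \otimes \eta) . $$
Put $y_n = W(e_n \otimes \eta)$ and compare the coefficients of $\bar w^n$. We
get $u y_n = (n+1) y_{n+1} - n u y_n$, that is, $u y_n = y_{n+1}$. Applying
$W^*$ shows that $\mu(z) = S \otimes 1$.
\end{proof}

\begin{theorem} \label{rig1}
If $\Q$ has a faithful normal state $\varphi$ which is invariant under
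conjugation by $\sigma(\Gamma)$, then $\sigma$ is rigid in $\Q$.
\end{theorem}

\begin{proof}
By (\ref{equiv}), the functions $\varphi(F)$ and $\varphi(L)$ are defined on
$\Gamma \backslash G$. This space has a finite measure of full support which is
invariant under right translations. Thus $\int \varphi(F(g g_t)) \, dg$ does not
depend on $t$. Differentiating, we get $\int \varphi(X_\omega F) = 0$. By Lemma
\ref{div} we have $\int \varphi(L) = 0$, and so $\int \varphi(\Delta) = 0$. But
$\Delta$ is positive and continuous, and $\varphi$ is faithful. Hence
$\Delta = 0$, and Lemma \ref{div} applies again.
\end{proof}

\section{Free groups.}

In this section $\Gamma$ is a free group of finite rank $n \geq 2$. We realize
it as a subgroup of finite index in $SL_2(\mathbb{Z})$, and hence as a lattice
in $G \cong SL_2(\R)$. Let $\D \subset B(H)$ be the $C^*$-algebra generated by
the operators $T_f$ and $\pi(\gamma)$. By Proposition \ref{app} we may regard
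$\D$ as a unital subalgebra of $\Ot$, in such a way that the representation
$x \mapsto x \otimes 1$ of $\D$ on $H \otimes \ell^2$ extends to a
representation of $\Ot$ on the same space.

\begin{theorem} \label{free}
Let $\sigma$ be a unitary representation of $\Gamma$ in a nonzero unital
$C^*$-algebra $C$.
\begin{itemize}
\item[(1)] The map $\gamma \mapsto \pi(\gamma) \otimes \sigma(\gamma)$ extends
to a nuclear unital embedding
$\theta_\sigma : C^*_r(\Gamma) \to \Ot \otimes C$.
\item[(2)] Suppose that $\varrho$ is a unital $*$-homomorphism from $C$ into a
von Neumann algebra $\Q$, that $\Q$ has a faithful normal state which is
invariant under conjugation by $\varrho(\sigma(\Gamma))$, and that
$\varrho(\sigma(\Gamma))''$ is not injective. Then $\theta_\sigma$ is not the
composition of two nuclear $*$-homomorphisms. In particular, it does not factor
through a nuclear $C^*$-algebra.
\end{itemize}
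\end{theorem}

\begin{proof}
(1): Represent $C$ faithfully on a Hilbert space. The operators $M_f \otimes 1$
and $\hat\pi(\gamma) \otimes \sigma(\gamma)$ define a representation of
$\A_\Gamma$. Compressing the first factor to $H$, we obtain a u.c.p.\ map
$$ \Theta : \A_\Gamma \to \D \otimes C, \qquad
\Theta(f \gamma) = T_f \pi(\gamma) \otimes \sigma(\gamma) . $$
Its restriction $\theta_\sigma$ to $C^*_r(\Gamma)$ is a $*$-homomorphism. This
is nuclear since $\A_\Gamma$ is nuclear, and it is 1-1 since $C^*_r(\Gamma)$ is
simple.

(2): The representation of $\Ot$ mentioned above, together with $\varrho$, gives
a $*$-homomorphism $\Pi : \Ot \otimes C \to B(H) \vt B(\ell^2) \vt \Q$. We now
write $\Q$ for $B(\ell^2) \vt \Q$, and $\sigma(\gamma)$ for
$1 \otimes \varrho(\sigma(\gamma))$. The new $\Q$ still has a faithful normal
invariant state $\varphi$, namely a product state, and
$\Q_0 = \sigma(\Gamma)''$ is still not injective. We let $\Q$ act on
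$K = L^2(\Q, \varphi)$. In the notation of \S 2 we have
$\Pi(\theta_\sigma(\gamma)) = U(\gamma)$.

Suppose that $\theta_\sigma = \beta \circ \alpha$, where
$\alpha : C^*_r(\Gamma) \to B$ and $\beta : B \to \Ot \otimes C$ are nuclear
$*$-homomorphisms. Let $Z = \Pi(\beta(B))''$. Since $\alpha$ is nuclear,
$\Pi \circ \theta_\sigma$ is nuclear as a map into $Z$. Extend the approximating
maps into matrix algebras from $C^*_r(\Gamma)$ to $\A_\Gamma$, and take a
point-weak* limit. This gives a u.c.p.\ extension $\A_\Gamma \to Z$ of
$\Pi \circ \theta_\sigma$. The group $\Gamma$ lies in its multiplicative domain,
so its restriction to $C(\T)$ is a boundary map. By Theorem \ref{rig1} and Lemma
\ref{use}, $Z$ contains $B(H) \vt \Q_0$. That is, $Z' \subset 1 \otimes \Q_0'$.

Next apply Lemma \ref{trick} to $\Pi \circ \beta : B \to B(H) \vt \Q$, and
restrict the resulting map to $1 \otimes B(K)$. We obtain a u.c.p.\ map
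$\Psi : B(K) \to \Q_0'$ which is the identity on $\Q' = J \Q J$. Here $J$ is the
modular conjugation for the cyclic vector $\Omega \in K$. The algebra $\Q_0$
lies in the centralizer of $\varphi$. Thus $\Omega$ is a trace vector for
$\Q_0$, and $J x \Omega = x^* \Omega$ for $x \in \Q_0$. If $e$ is the projection
onto the closure of $\Q_0 \Omega$, it follows that
$e \Q_0' e = (J \Q_0 J) e \cong J \Q_0 J$. So $x \mapsto e \Psi(x) e$ defines a
conditional expectation of $B(K)$ onto $J \Q_0 J$. Hence $\Q_0$ is injective,
which is a contradiction.
\end{proof}

\begin{corollary} \label{ex}
None of the following nuclear embeddings factors through a nuclear
$C^*$-algebra:
\begin{itemize}
\item[(i)] $\theta_\lambda : C^*_r(\Gamma) \to \Ot \otimes C^*_r(\Gamma)$, where
$\lambda$ is the regular representation;
\item[(ii)] $Id \otimes \theta_\lambda$, regarded as a unital endomorphism of
the simple, exact, purely infinite algebra $\Ot \otimes C^*_r(\Gamma)$;
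\item[(iii)] a certain unital embedding of $C^*_r(\Gamma)$ in a separable
$C^*$-algebra with the WEP.
\end{itemize}
\end{corollary}

\begin{proof}
For (i), let $\Q$ be the group von Neumann algebra $L(\Gamma)$, with its trace.

In (ii) we identify $\Ot \otimes \Ot$ with $\Ot$. Up to a flip of the factors,
the restriction of $Id \otimes \theta_\lambda$ to $1 \otimes C^*_r(\Gamma)$ is
$\theta_\sigma$, for $C = \Ot \otimes C^*_r(\Gamma)$ and
$\sigma = 1 \otimes \lambda$. Apply the theorem with
$\Q = B(\ell^2) \vt L(\Gamma)$.

For (iii), choose a decreasing sequence of normal subgroups $\Gamma_k$ of finite
index $d_k$, with trivial intersection. The regular representations of the
groups $\Gamma / \Gamma_k$ give a representation $\sigma$ of $\Gamma$ in
$\prod_k M_{d_k}$. This product is injective. By \cite{Ki}, a separable subset
of a $C^*$-algebra with the WEP lies in a separable $C^*$-subalgebra with the
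WEP. Let $C$ be such a subalgebra containing $\sigma(\Gamma)$. Then
$\Ot \otimes C$ has the WEP, since $\Ot$ is nuclear. A limit $\tau$ of the
normalized traces along a free ultrafilter satisfies $\tau(\sigma(\gamma)) = 0$
for $\gamma \neq 1$. So in the GNS representation of $(C, \tau)$ the group
$\sigma(\Gamma)$ generates a copy of $L(\Gamma)$, and the theorem applies.
\end{proof}

\noindent {\bf Remarks.} 1). In (i) there is a nuclear {\em operator system} in
between. Indeed, if we follow $\Theta$ by the quotient map onto
$(\D / \K) \otimes C^*_r(\Gamma)$, where $\K$ is the ideal of compact operators,
we get a $*$-homomorphism on $\A_\Gamma$. This is faithful by Fell's absorption
principle. So $\Theta(\A_\Gamma)$ is completely order isomorphic to $\A_\Gamma$,
which is therefore its $C^*$-envelope. The obstruction lies in the ideal
$\K \otimes C^*_r(\Gamma)$ which one divides out to reach this envelope.

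\vspace{2 mm}

2). By the uniqueness theorem quoted in the introduction, $\theta_\lambda$ is
approximately unitarily equivalent to $\gamma \mapsto \pi(\gamma) \otimes 1$,
which factors through $\Ot$. Thus the maps which factor through nuclear algebras
do not form a closed set in the point-norm topology.

\vspace{7 mm}

\begin{center}
{\large {\sc Part B.}}
\end{center}

\section{Recurrent representations.}

To apply Theorem \ref{rig1} one needs a state whose centralizer is not
injective. For a general non-injective algebra of type III we will use the
continuous core instead. The core is only the centralizer of a weight. However
the mass of this weight is spread along a single real parameter, and the
classical cut-off argument which shows that the real line is recurrent can be
adapted to it. The next definition records what the argument needs. For a
functional $\varphi$ on $\Q$ we write
$\varphi^\gamma(x) = \varphi(\sigma(\gamma) x \sigma(\gamma)^*)$.

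\begin{definition} \label{rec}
A unitary representation $\sigma$ of $\Gamma$ in $\Q$ is {\em recurrent in} $\Q$
if there are a faithful normal weight $\psi$ on $\Q$, normal positive
functionals $\varphi_n$ on $\Q$, positive numbers $\epsilon_n \to 0$, and
constants $C_\gamma$, such that
\begin{itemize}
\item[(1)] $\psi(x) \leq \liminf_n \varphi_n(x)$ for all $x \geq 0$, and
\item[(2)] $|(\varphi_n^\gamma - \varphi_n)(x)| \leq C_\gamma
\min \{ \Vert x \Vert, \; \epsilon_n \psi(x^* x)^{1/2} \}$ for all $n$, all
$\gamma \in \Gamma$ and all $x \in \Q$.
\end{itemize}
\end{definition}

\begin{theorem} \label{rig2}
If $\Gamma$ is a cocompact lattice in $G$, and $\sigma$ is recurrent in $\Q$,
then $\sigma$ is rigid in $\Q$.
\end{theorem}

\begin{proof}
Let $\mu$ be a boundary map, and let $F$ and $\Delta$ be as in \S 2. Choose
$\rho \in C_c^\infty(G)$ with $\rho \geq 0$ and
$\sum_\gamma \rho(\gamma g) = 1$ for all $g$. Since $X$ is left invariant, we
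have $\sum_\gamma (X\rho)(\gamma g) = 0$. All integrals below are with respect
to Haar measure on the unimodular group $G$.

Let $\varphi$ be a normal positive functional. By Lemma \ref{div} and
integration by parts,
$\int \rho \, \varphi(\Delta) = {\rm Re} \int (X \rho) \, \varphi(F)$. Using
(\ref{equiv}) we have
\begin{align*}
\int (X\rho) \, \varphi(F)
&= \sum_\gamma \int \rho(\gamma^{-1} g) \, (X\rho)(g) \, \varphi(F(g)) \, dg \\
&= \sum_\gamma \int \rho(g) \, (X\rho)(\gamma g) \, \varphi^\gamma(F(g)) \, dg \\
&= \sum_\gamma \int \rho(g) \, (X\rho)(\gamma g) \,
(\varphi^\gamma - \varphi)(F(g)) \, dg .
\end{align*}
Only the $\gamma$ in a finite set $\Sigma$, depending on $\rho$, contribute. So
there is a constant $C$, independent of $\varphi$, with
\begin{equation} \label{cacc}
\int \rho \, \varphi(\Delta) \; \leq \; C \sum_{\gamma \in \Sigma}
\int \rho \, |(\varphi^\gamma - \varphi)(F)| .
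\end{equation}

The function $\psi(\Delta)$ is lower semicontinuous. Put
$I = \int \rho \, \psi(\Delta)$. By (1) of \ref{rec} and Fatou's lemma,
$I \leq \liminf_n \int \rho \, \varphi_n(\Delta)$. We apply (\ref{cacc}) twice.
Since $\Vert F \Vert \leq 1$, the first bound in (2) of \ref{rec} shows that
$I < \infty$. Since $F^* F \leq \Delta$, the second bound and the Cauchy-Schwarz
inequality then show that
$\int \rho \, \varphi_n(\Delta) \leq C' \epsilon_n I^{1/2}$, which tends to $0$.
Hence $I = 0$. Since $\psi$ is faithful and $\Delta$ is continuous, $\Delta$
vanishes wherever $\rho > 0$. By equivariance it vanishes on all of $G$. Now use
Lemma \ref{div}.
\end{proof}

\begin{theorem} \label{exist}
Let $\Pe$ be a non-injective von Neumann algebra with a faithful normal state.
Then there are a nonzero Hilbert space $K_1$, a cocompact lattice $\Gamma$ in
$G$, and a unitary representation $\sigma$ of $\Gamma$ in
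$\Q = \Pe \vt B(K_1)$, such that
\begin{itemize}
\item[(1)] $\sigma(\Gamma)''$ is not injective, and is the range of a
conditional expectation on $\Q$;
\item[(2)] $\sigma$ is recurrent in $\Q$.
\end{itemize}
\end{theorem}

\begin{proof}
We first recall some modular theory (see \cite{Ta}, Chapters VIII, X and XII).
Let $\omega$ be the given state, and $(m_s)$ its modular group. Let
$p = -i \, d/dt$ on $L^2(\R)$, and put
$$ \B = \Pe \vt B(L^2(\R)), \qquad
\psi = \omega \otimes {\rm Tr}(e^p \, \cdot \,) . $$
We identify an operator $y$ on $L^2(\R)$ with $1 \otimes y$. The modular group of
the weight $\psi$ is $\vartheta_s = m_s \otimes {\rm Ad} \, e^{isp}$. Its fixed
point algebra is the continuous core $\C = \Pe \rtimes_m \R$. This is generated
by the bounded functions of $p$, together with the operators $\iota(x)$,
$x \in \Pe$, of multiplication by $t \mapsto m_{-t}(x)$. The core has a faithful
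normal semifinite trace, which is finite on $1_{[-r,r]}(p)$ for every $r$.

Let $w_s$ be multiplication by $e^{ist}$. Then $w_s$ commutes with $\iota(\Pe)$,
and $w_s f(p) w_s^* = f(p - s)$. The fixed point algebra of this dual action on
$\C$ is $\iota(\Pe)$. Averaging the two actions with an invariant mean on $\R$,
we get conditional expectations $\B \to \C$ and $\C \to \iota(\Pe)$. In
particular $\C$ is not injective.

(1): The algebra $\C$ is generated by the selfadjoint elements
$f(p) \iota(x) f(p)$, where $x = x^*$, and $f \in C_c^\infty(\R)$ is real. By
fact (b) of the introduction, finitely many of these, say $a_1, \dots, a_l$,
generate a non-injective von Neumann algebra. We may assume that $l \geq 2$, and
that $\Vert a_j \Vert \leq 1$, so that the unitaries $e^{i a_j}$ generate the same
algebra. Choose $r$ so large that the projection $k = 1_{[-r,r]}(p)$ satisfies
$k a_j k = a_j$ for all $j$. Let $K_1$ be the range of $k$ in $L^2(\R)$, so that
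$\Q = k \B k$.

Let $\Gamma$ be the preimage in $G$ of a cocompact surface group of genus $l$ in
$G / \{ \pm 1 \}$. This group maps onto the free group of rank $l$. Sending the
free generators to the $e^{i a_j}$, we get a unitary representation $u$ of
$\Gamma$ in $\C$. It commutes with $k$, and is trivial on the range of $1 - k$.
Put $\sigma(\gamma) = u(\gamma) k$. Then $\sigma(\Gamma)''$ is not injective. It
is a subalgebra of $k \C k$, which has a faithful normal finite trace. So there
are conditional expectations $k \B k \to k \C k \to \sigma(\Gamma)''$.

(2): Write $\Vert x \Vert_2 = \psi(x^* x)^{1/2}$. If $y$ is entire for
$\vartheta$, write $[y] = \Vert \vartheta_{i/2}(y) \Vert$. We will use the
standard inequalities
\begin{equation} \label{mod}
\Vert x y \Vert_2 \leq \Vert x \Vert \, \Vert y \Vert_2 , \qquad
\Vert x y \Vert_2 \leq \Vert x \Vert_2 \, [y] .
\end{equation}
Note that $[\, \cdot \,]$ is submultiplicative, and agrees with the norm on $\C$.

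Let $b_n$ be multiplication by $e^{-t^2/n^2}$. This is entire for $\vartheta$,
and $\vartheta_\zeta(b_n)$ is multiplication by $e^{-(t + \zeta)^2/n^2}$. Thus
$[b_n] \leq 2$, and
\begin{equation} \label{four}
\vartheta_\zeta(b_n) = \int h_n(s) \, e^{i s \zeta} \, w_s \, ds, \qquad
h_n(s) = \frac{n}{2 \sqrt{\pi}} \, e^{-n^2 s^2/4} .
\end{equation}
After a Fourier transform, $b_n$ has kernel $h_n(s - s')$. Also, an operator on
$L^2(\R)$ which then has kernel $y(s,s')$ satisfies
$\Vert y \Vert_2^2 = \iint |y(s,s')|^2 e^{s'} \, ds \, ds'$. So
$\Vert b_n k \Vert_2^2$ and $\Vert k b_n \Vert_2^2$ are both at most
$2 r e^r \int h_n(s)^2 e^{|s|} \, ds$. Hence
\begin{equation} \label{hs}
\Vert b_n k \Vert_2 + \Vert k b_n \Vert_2 = O(n^{1/2}) .
\end{equation}

Fix $\gamma$, and write $u$ for $u(\gamma)$. The constants below may depend on
$\gamma$. Since the functions $f$ used above are Lipschitz, we have
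$\Vert w_s a_j - a_j w_s \Vert = O(|s|)$. The same estimate follows for
$e^{\pm i a_j}$, and so for $u$. Put $\delta_n = u^* b_n u - b_n$. By
(\ref{four}), both $\Vert \delta_n \Vert$ and $[\delta_n]$ are at most a constant
times $\int |s| \, h_n(s) \, e^{|s|/2} \, ds$. Hence
\begin{equation} \label{com}
\Vert \delta_n \Vert + [\delta_n] = O(n^{-1}) .
\end{equation}

Now set $c_n = k b_n^2 k$, $c_n' = u^* c_n u$ and $d_n = c_n' - c_n$. Then
$$ d_n = k \delta_n (b_n k) + u^* (k b_n) (u \delta_n k) . $$
From (\ref{mod}), (\ref{hs}) and (\ref{com}) we obtain
\begin{align*}
\Vert c_n \Vert_2 = \Vert c_n' \Vert_2 &= O(n^{1/2}), & [c_n'] &= O(1), \\
\Vert d_n \Vert_2 &= O(n^{-1/2}), & [d_n] &= O(n^{-1}) .
\end{align*}
Define normal positive functionals on $\Q$ by $\varphi_n(x) = \psi(c_n x c_n)$.
Since $c_n \to k$ strongly and $\psi$ is weak* lower semicontinuous, (1) of
\ref{rec} holds for the restriction of $\psi$ to $\Q$. Since $u$ lies in the
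centralizer of $\psi$, we have $\varphi_n^\gamma(x) = \psi(c_n' x c_n')$. Thus
\begin{align*}
|(\varphi_n^\gamma - \varphi_n)(x)| &= |\psi(d_n x c_n') + \psi(c_n x d_n)| \\
&\leq \Vert d_n \Vert_2 \, \Vert x c_n' \Vert_2 +
\Vert c_n \Vert_2 \, \Vert x d_n \Vert_2 .
\end{align*}
By the first inequality in (\ref{mod}) this is $O(1) \Vert x \Vert$, and by the
second it is $O(n^{-1/2}) \Vert x \Vert_2$. So (2) of \ref{rec} holds with
$\epsilon_n = n^{-1/2}$.
\end{proof}

\section{The characterization theorems.}

In Part A the lattice generated the domain of our map. A general algebra has
nothing to do with a lattice, so we now place the lattice in its commutant.
The following is our main result.

\begin{theorem} \label{main}
Let $N$ be a non-injective von Neumann algebra. Then there are a von Neumann
algebra $M$ and a normal unital $*$-homomorphism $\kappa : N \to M$ with the
following properties.
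\begin{itemize}
\item[(1)] $\kappa$ is the composition of a normal $*$-homomorphism from $N$
into an injective von Neumann algebra $\Ri$, and a normal u.c.p.\ map
$\Ri \to M$.
\item[(2)] Let $A$ be a weak* dense $C^*$-subalgebra of $N$. Suppose that
$\kappa|_A = \beta \circ \alpha$, for a $C^*$-algebra $B$ and $*$-homomorphisms
$\alpha : A \to B$ and $\beta : B \to M$. Then the maps $\beta : B \to M$ and
$\kappa|_A : A \to \beta(B)''$ are not both weakly nuclear.
\end{itemize}
\end{theorem}

\begin{proof}
The algebra $N$ is a direct product of its images under cyclic normal
representations. So one of these, acting on $K_0$ say, is not injective. Its
commutant $\Pe$ is not injective either, and $\Pe$ has a separating vector. Take
$K_1$, $\Gamma$, $\Q$ and $\sigma$ from Theorem \ref{exist}, and let
$K = K_0 \otimes K_1$. We have a normal representation $\kappa_0$ of $N$ on $K$
with $\kappa_0(N)' = \Q$. By Theorem \ref{rig2}, $\sigma$ is rigid in $\Q$. On
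$\He = H \otimes K$ define
$$ U(\gamma) = \pi(\gamma) \otimes \sigma(\gamma), \qquad M = U(\Gamma)', \qquad
\kappa(x) = 1 \otimes \kappa_0(x) . $$
Then $\kappa(N) \subset M$, and $\kappa(N)' = B(H) \vt \Q$.

(1): The operators $M_f \otimes 1$ and $\hat\pi(\gamma) \otimes \sigma(\gamma)$
define a representation of the nuclear algebra $\A_\Gamma$ on
$L^2(\T) \otimes K$. Its commutant $\Ri$ is injective, and contains
$1 \otimes \kappa_0(N)$. Since $\He$ reduces $\hat\pi \otimes \sigma$,
compression to $\He$ maps $\Ri$ into $M$. It takes $1 \otimes \kappa_0(x)$ to
$\kappa(x)$.

(2): Suppose that both maps are weakly nuclear. They are nondegenerate on $\He$,
since $\kappa(A)$ is weak* dense in $\kappa(N)$. Put $Z = \beta(B)'$. Then
$$ U(\Gamma) \subset M' \subset Z \subset \kappa(A)' = B(H) \vt \Q . $$
By Lemma \ref{trick} applied to $\beta$, there is a u.c.p.\ map
$\Psi : B(\He) \to Z$ which is the identity on $M'$. It is an $M'$-bimodule map,
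so $f \mapsto \Psi(T_f \otimes 1)$ is a boundary map with range in $Z$. By Lemma
\ref{use}, $Z$ contains $1 \otimes \sigma(\Gamma)''$.

Now apply Lemma \ref{trick} to $\kappa|_A : A \to Z'$. This gives a u.c.p.\ map
$\Phi : B(\He) \to B(H) \vt \Q$ which is the identity on $Z$. Let $E$ be a
conditional expectation of $\Q$ onto $\sigma(\Gamma)''$. Then
$$ y \mapsto E \big( V_0^* \, \Phi(1 \otimes y) \, V_0 \big) $$
is a conditional expectation of $B(K)$ onto $\sigma(\Gamma)''$. This is
impossible, since $\sigma(\Gamma)''$ is not injective.
\end{proof}

We can now answer (Q), and its von Neumann algebra version.

\begin{corollary} \label{cstar}
Let $A$ be an exact $C^*$-algebra. The following are equivalent:
\begin{itemize}
\item[(i)] $A$ is nuclear.
\item[(ii)] Every nuclear $*$-homomorphism $A \to D$ factors through a nuclear
$C^*$-algebra.
\item[(iii)] Every nuclear embedding $A \to D$ is the composition of two nuclear
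$*$-homomorphisms.
\end{itemize}
If $A$ is separable, it suffices to consider separable $D$ in (ii) and (iii).
\end{corollary}

\begin{proof}
The implications (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) are clear. Suppose
that $A$ is not nuclear, and apply Theorem \ref{main} to $N = A^{**}$. Let
$j : A \to B(\He_0)$ be a faithful representation. By (1) of the theorem and fact
(c) of the introduction, the embedding
$$ \kappa|_A \oplus j : A \to D = M \oplus B(\He_0) $$
is nuclear. If $A$ is separable, we replace $D$ by the separable $C^*$-algebra
generated by the image of $A$ and by the images of the matrix algebras in an
approximating sequence. The embedding is then still nuclear.

Suppose that the embedding is the composition of nuclear $*$-homomorphisms
$\alpha : A \to B$ and $B \to D$. Let $\beta : B \to M$ be the first coordinate
of the latter. Then $\beta$ is nuclear, and so is
$\kappa|_A = \beta \circ \alpha$ as a map into $\beta(B)$. This contradicts (2)
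of the theorem.
\end{proof}

\begin{corollary} \label{wstar}
Let $N$ be a von Neumann algebra. The following are equivalent:
\begin{itemize}
\item[(i)] $N$ is injective.
\item[(ii)] For every weakly nuclear inclusion $N \subset M$ of von Neumann
algebras, there is an injective von Neumann algebra between $N$ and $M$.
\item[(iii)] For every such inclusion, there is a von Neumann algebra $B$ between
$N$ and $M$ such that $N \subset B$ and $B \subset M$ are both weakly nuclear.
\end{itemize}
\end{corollary}

\begin{proof}
Again (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii), by fact (a). If $N$ is not
injective, let $j$ be a faithful normal representation of $N$ on $\He_0$. The
inclusion $\kappa \oplus j$ of $N$ in $M \oplus B(\He_0)$ is weakly nuclear, by
(1) of Theorem \ref{main} and fact (a). Suppose that $B$ is as in (iii) for this
inclusion, and let $\beta : B \to M$ be the first coordinate map, which is normal.
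Then $\beta$ and $\kappa : N \to \beta(B)$ are weakly nuclear. This contradicts
(2) of the theorem, with $A = N$.
\end{proof}

\noindent {\bf Remarks.} 1). In particular, an exact discrete group $\Lambda$ is
amenable if and only if every nuclear $*$-homomorphism on $C^*_r(\Lambda)$ factors
through a nuclear $C^*$-algebra.

\vspace{2 mm}

2). Exactness cannot be dropped from Corollary \ref{cstar}. A simple
$C^*$-algebra which is not exact has no nonzero nuclear $*$-homomorphisms, so it
satisfies (ii).

\vspace{2 mm}

3). For the inclusion in the proof of Corollary \ref{wstar}, there is a u.c.p.\
map from an injective algebra into the larger algebra which fixes $N$. Since the
injective envelope is an essential extension \cite{Ham}, the larger algebra
contains a copy of $I(N)$ over $N$, as an operator system. Nevertheless it
contains no injective von Neumann algebra containing $N$.

\vspace{2 mm}

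4). Our obstruction does not survive point-norm perturbations, as Remark 2) of
\S 3 shows. We do not know whether every nuclear $*$-homomorphism on a separable
exact $C^*$-algebra is a point-norm limit of $*$-homomorphisms which factor through
nuclear algebras.

\section{Appendix: An embedding in the Cuntz algebra.}

We prove the fact which was used at the beginning of \S 3, in the notation of
that section. We need the following theorem of Kumjian \cite{Ku}. Let $C$ be a
separable unital nuclear $C^*$-algebra, represented faithfully and unitally on a
separable Hilbert space $H_1$, and containing no nonzero compact operator. Let
$C$ act on the left of the Hilbert $C$-module $E = H_1 \otimes C$ through $H_1$.
Then the Toeplitz-Pimsner algebra $\mathcal{T}_E$ is a separable, unital, simple,
purely infinite and nuclear $C^*$-algebra.

\begin{proposition} \label{app}
There is a unital embedding of $\D$ in $\Ot$, and a representation of $\Ot$ on
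$H \otimes \ell^2$, whose restriction to $\D$ is $x \mapsto x \otimes 1$.
\end{proposition}

\begin{proof}
The algebra $\D$ contains $\K$. Modulo $\K$ the Toeplitz map is a
$*$-homomorphism, so $\D / \K$ is a quotient of $\A_\Gamma$. Hence $\D$ is
nuclear. Apply Kumjian's theorem with $C = \D$ and $H_1 = H \otimes \ell^2$.
Tensoring the Fock module of $E$ over $\D$ with $H$, we get a representation of
$\mathcal{T}_E$ on
$$ H \; \oplus \; (H_1 \otimes H) \; \oplus \; (H_1 \otimes H_1 \otimes H)
\; \oplus \; \cdots . $$
Here $\D$ acts on the first factor of each summand. So the restriction to $\D$ is
a countably infinite multiple of the identity representation. This remains true if
we tensor with a representation of $\Ot$ on a separable Hilbert space. Finally,
$\mathcal{T}_E \otimes \Ot \cong \Ot$ by \cite{KP}.
\end{proof}

\end{document}
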